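\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\bv}{\overline v}
\newcommand{\bA}{\mathbf A}
\newcommand{\bH}{\mathbf H}
\newcommand{\bN}{\mathbf N}
\newcommand{\bM}{\mathbf M}
\newcommand{\bI}{\mathbf I}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bs}{\mathbf s}
\newcommand{\sn}{\mathsf n}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Stable stripes in activator-inhibitor systems]{Stable stripe patterns\\ in singularly perturbed activator-inhibitor systems}
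\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A general activator-inhibitor system, in which a bistable activator has diffusivity $\eps^2$, is considered in a cylinder of dimension $N\ge2$ with no-flux boundary conditions. Nishiura and Suzuki showed that layered stationary solutions with a smooth limiting interface are unstable for small $\eps$. Formal calculations predict that fine stripes are stable instead, but proofs have relied on a variational structure. We remove this restriction and locate both ends of the stable band. Stripes are exponentially stable when their half-period lies between $c_-\eps|\log\eps|$ and $c_+\eps^{1/3}$, and they are unstable on either side of this band. Both constants are explicit and asymptotically sharp.
\end{abstract}

\maketitle

\section{Introduction}

We study stationary patterns of the activator-inhibitor system
\begin{equation}\label{sys}
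\begin{aligned}
\tau u_t&=\eps^2\Delta u+f(u,v), && x\in\Omega,\quad t>0,\\
v_t&=D\Delta v+g(u,v), && x\in\Omega,\quad t>0,
\end{aligned}
\end{equation}
with homogeneous Neumann conditions for $u$ and $v$, in a cylinder
\[
\Omega=(0,L)\times\Sigma\subset\R^N,\qquad N\ge2 .
\]
The cross-section $\Sigma$ is any bounded Lipschitz domain. The constants $\tau,D>0$ and the $C^2$-functions $f,g$ are fixed, $f(\cdot,v)$ is bistable, and $\eps>0$ is small. The question is whether \eqref{sys} has stable non-constant stationary solutions as $\eps\to0$, and on which length scales.

On an interval, solutions that jump between two branches of $f=0$ across thin layers were constructed by Fife \cite{Fife} and by Mimura, Tabata and Hosono \cite{MTH}. Their stability was proved by Nishiura and Fujii \cite{NF} for one layer, and by Nishiura \cite{Nis} for any fixed number of layers. For $N\ge2$ the picture changes. A single planar layer is unstable for small $\eps$, see Taniguchi and Nishiura \cite{TN}. More generally, Nishiura and Suzuki \cite{NS} showed that stable layered solutions cannot have a smooth limiting interface. They concluded that stable patterns must become fine, and formally derived the scale $\eps^{1/3}$. Their theorem does not say whether such patterns exist.

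Stripes are the natural candidates. The qualitative theory of Kerner and Osipov \cite{KO} and the formal asymptotics in \cite{MO,HMP,Mur} predict that wide stripes wriggle, that very narrow ones are destroyed by the attraction of neighbouring layers, and that there is a stable band in between. In particular, the orders $\eps|\log\eps|$ and $\eps^{1/3}$ of its ends are known at this formal level. The rigorous results known to us need an energy. Oshita \cite{Osh} obtained stable fine patterns of the FitzHugh--Nagumo system by minimisation. Ren and Wei \cite{RW} found the stability threshold for lamellae in the diblock copolymer model, with a fixed number of layers and a weak nonlocal term; see also \cite{MS} for the sharp interface functional. These arguments do not apply unless $f_v$ is a constant multiple of $g_u$, the skew-gradient case of \cite{Yan}. This excludes, for example, the Gierer--Meinhardt system with saturation.

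In this work we prove the predicted picture for general nonlinearities, with sharp constants at both ends of the band. The difficulty is that the linearisation is not self-adjoint and has a diverging number of eigenvalues close to zero, so that a leading order expansion does not determine the signs of their real parts. We use three known devices: the projection on the layer eigenfunction from \cite{NF}, the determination of the small layer eigenvalue from translation invariance as in \cite{KO,MO}, and the splitting into even solutions from the theory of Hill's equation \cite{MW}. The main additional step is the exact identity \eqref{green}, in which every error is multiplied by one of the quantities that vanish on the translation mode.

The results are stated in Section~\ref{s:main}, and stripes are constructed in Section~\ref{s:ex}. Unstable eigenvalues are excluded inside the band in Section~\ref{s:stab} and found outside it in Section~\ref{s:inst}. Section~\ref{s:proofs} completes the proofs, and Section~\ref{s:exa} contains examples.

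\subsection*{Notation}
The symbol $\|\cdot\|$ is the supremum norm on $[0,1]$, and integrals without limits are over $[0,1]$. Bold letters denote vectors in $\mathbb C^2$ and $2\times2$ matrices. Statements containing $\to$, $o(\cdot)$ or $O(\cdot)$ in Sections \ref{s:ex}--\ref{s:proofs} refer to a sequence of parameters $(\delta,\eta)\to(0,0)$, defined in \eqref{par}, and hold far enough along it. We suppress the index and pass to subsequences freely. The constants $C,c_0>0$ do not depend on the index.

\section{Main results}\label{s:main}

\subsection{Stationary solutions}

Our hypotheses are a local form of those in \cite{NF}.

\begin{assumption}\label{A1}
There are $\bv\in\R$ and $u_0>u_1$ such that $f(u_i,\bv)=0$ and $f_u(u_i,\bv)<0$ for $i=0,1$. The function $F(u)=\int_{u_1}^uf(s,\bv)\,ds$ is negative on $(u_1,u_0)$, and $F(u_0)=0$.
\end{assumption}

\begin{assumption}\label{A2}
We have $g(u_1,\bv)<0<g(u_0,\bv)$ and
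\[
J:=-\int_{u_1}^{u_0}f_v(s,\bv)\,ds>0 .
\]
Moreover, $g_v\le0$ and $f_ug_v-f_vg_u>0$ at both points $(u_i,\bv)$.
\end{assumption}

Both assumptions are in force throughout. The first one provides a decreasing solution $Q$ of
\[
Q''+f(Q,\bv)=0,\qquad Q(-\infty)=u_0,\quad Q(+\infty)=u_1 .
\]
We fix one translate of $Q$, put $E=-Q'>0$, and define
\begin{gather*}
\sigma=\int_\R E^2\,d\xi,\qquad r_i=\sqrt{-f_u(u_i,\bv)},\qquad K=g(u_0,\bv)-g(u_1,\bv),\\
\theta=\theta_0=-\frac{g(u_1,\bv)}{K},\qquad \theta_1=1-\theta_0,\qquad
B=\frac{JK\theta_0^2\theta_1^2}{3},\qquad m=\min_{i=0,1}r_i\theta_i .
\end{gather*}

We look for solutions that depend only on $x_1$ and have $n$ equally spaced cells, with one layer in each. Let
\begin{equation}\label{par}
\ell=\frac Ln,\qquad y=\frac{x_1}{\ell},\qquad \delta=\frac\eps\ell,\qquad \eta=\frac{\ell^2}{D}.
\end{equation}
In one cell the stationary problem reads
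\begin{equation}\label{cell}
\delta^2U''+f(U,V)=0,\quad V''+\eta g(U,V)=0\ \text{ in }(0,1),\qquad U'=V'=0\ \text{ at }0,1 .
\end{equation}

\subsection{Existence of stripes}

We write $Q_\alpha(y)=Q((y-\alpha)/\delta)$.

\begin{theorem}[Existence]\label{T1}
There are $\rho_0,C_0>0$ such that, whenever $\delta+\eta\le\rho_0$, problem \eqref{cell} has a solution satisfying
\begin{equation}\label{close}
|\alpha-\theta|+\|U-Q_\alpha\|+\|V-\bv\|\le C_0(\delta+\eta)\qquad\text{for some }\alpha .
\end{equation}
\end{theorem}

\begin{defi}
Take any solution of \eqref{cell} satisfying \eqref{close}, and extend it to $\R$ by even reflections at the integers. The stationary solution $(U(x_1/\ell),V(x_1/\ell))$ of \eqref{sys} is called a \emph{stripe of half-period $\ell$}.
\end{defi}

\subsection{Stability of stripes}

The two critical half-periods are
\begin{equation}\label{edges}
\ell_-=\frac{\eps|\log\eps|}{m},\qquad
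\ell_+=\Big(\frac{\sigma D\eps}{B}\Big)^{1/3}=\Big(\frac{3\sigma D\,\eps}{JK\theta_0^2\theta_1^2}\Big)^{1/3}.
\end{equation}

\begin{theorem}[Stability]\label{T2}
For each $\beta\in(0,1)$ there is $\eps_0>0$, independent of $L$ and $\Sigma$, with the following property. If $\eps<\eps_0$ and $\ell=L/n$ satisfies
\begin{equation}\label{band}
(1+\beta)\,\ell_-\le\ell\le(1-\beta)\,\ell_+ ,
\end{equation}
then a stripe of half-period $\ell$ exists, and every such stripe is exponentially asymptotically stable in $C(\overline\Omega)^2$.
\end{theorem}

\begin{theorem}[Instability]\label{T3}
Fix $\Omega$. For each $\beta\in(0,1)$ there is $\rho_1\in(0,\rho_0]$ with the following property. If $\delta+\eta\le\rho_1$ and
\[
\text{either}\quad \ell\ge(1+\beta)\,\ell_+\qquad\text{or}\qquad \ell\le(1-\beta)\,\ell_- ,
\]
then the linearisation at every stripe of half-period $\ell$ has a positive eigenvalue, and the stripe is unstable in $C(\overline\Omega)^2$.
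\end{theorem}

\begin{rem}
Hence \eqref{sys} has at least $(mL-o(1))/(\eps|\log\eps|)$ stable stationary solutions as $\eps\to0$, one for each admissible $n$. The scale $\eps^{1/3}$ from \cite{NS} is attained by stable patterns, but most stable stripes are much finer. Neither end of the band depends on $\tau$.
\end{rem}

\begin{rem}
The two theorems classify the stripes with $\eps\ll\ell\ll1$, apart from the borderline cases $\ell/\ell_\pm\to1$. The cylindrical shape of $\Omega$ is used essentially. We make no claim about stable patterns in arbitrary smooth domains.
\end{rem}

\section{Construction of stripes}\label{s:ex}

The operator $\mathcal H=\partial_\xi^2+f_u(Q,\bv)$ on $L^2(\R)$ annihilates the positive function $E$. Thus its spectrum lies in $(-\infty,0]$, and $0$ is a simple eigenvalue. This gives an estimate that is used for both existence and stability.

\begin{lemma}\label{L:est}
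Let $\delta\to0$, $\alpha\to\theta$ and $\|q-f_u(Q_\alpha,\bv)\|\to0$. Let $z\in\mathbb C$ be bounded with $\Re z\ge0$. Let $w,\widetilde w$ be continuous functions with $|w|\le C$ and $|\widetilde w(y)|\le Ce^{-c_0|y-\alpha|/\delta}$. Suppose that
\[
w(\alpha+\delta\xi)\to w_\infty(\xi),\qquad \widetilde w(\alpha+\delta\xi)\to E(\xi)
\]
locally uniformly, and that $\int_\R w_\infty E\,d\xi\ne0$. If $\omega\in\mathbb C$ and
\[
\delta^2\varphi''+(q-z)\varphi=h+\omega w,\qquad \int\varphi\,\widetilde w=0,
\]
then
\[
\|\varphi\|+|\omega|\le C\Big(\|h\|+\sum_{i=0,1}\min\{|\varphi(i)|,\delta|\varphi'(i)|\}\Big).
\]
\end{lemma}

\begin{proof}
Otherwise we may assume that $\|\varphi\|+|\omega|=1$ and that the bracket tends to zero. The functions $\varphi(\alpha+\delta\xi)$ are bounded in $C^2$. They converge locally to a bounded solution of
\[
(\mathcal H-z_\infty)\varphi_\infty=\omega_\infty w_\infty,\qquad \int_\R\varphi_\infty E\,d\xi=0 .
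\]
Multiplying by $E$ and integrating gives $\omega_\infty=0$. Since $\Re(r_i^2+z_\infty)>0$, a bounded solution of the homogeneous equation decays exponentially. As $\Re z_\infty\ge0$, it is a multiple of $E$. Hence $\varphi_\infty=0$.

It follows that $\|\varphi\|\to1$ and that maximum points $y_\delta$ of $|\varphi|$ satisfy $|y_\delta-\alpha|/\delta\to\infty$. Rescaling at $y_\delta$, we obtain a nonzero bounded solution of $\varphi''=(r_i^2+z_\infty)\varphi$. It is defined either on $\R$, or on a half-line at whose end $\varphi$ or $\varphi'$ vanishes. No such solution exists.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Put $\rho=\delta+\eta$, $U=Q_\alpha+\varphi$ and $V=\bv+\omega+\psi$, where $(\varphi,\psi,\omega,\alpha)\in C[0,1]^2\times\R^2$ belongs to the closed convex set
\[
\|\psi\|\le C_1\rho,\qquad \|\varphi\|+|\omega|\le C_2\rho,\qquad |\alpha-\theta|\le C_3\rho .
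\]
Let $\overline g=\int g(U,V)$, and evaluate $f_u,f_v$ at $(Q_\alpha,\bv)$. Define $(\widehat\varphi,\widehat\psi,\widehat\omega,\widehat\alpha)$ by
\begin{gather*}
\delta^2\widehat\varphi''+f_u\widehat\varphi+f_v\widehat\omega=-\big[f(U,V)-f(Q_\alpha,\bv)-f_u\varphi-f_v\omega\big],\\
\widehat\varphi'=-Q_\alpha'\ \text{ at }0,1,\qquad \int\widehat\varphi\,Q_\alpha'=0,\\
-\widehat\psi''=\eta\,(g(U,V)-\overline g),\qquad \widehat\psi'=0\ \text{ at }0,1,\qquad \int\widehat\psi=0,\qquad
\widehat\alpha=\alpha-\overline g/K .
\end{gather*}
Lemma~\ref{L:est} applies to the first problem with $z=0$, $w=-f_v$ and $\widetilde w=-\delta Q_\alpha'$, because $\int_\R w_\infty E=J$. It gives uniqueness. Existence follows, since there are three linear conditions on three constants.

We have $\int g(Q_\alpha,\bv)=K(\alpha-\theta)+O(\delta)$. Therefore, for small $\rho$ and with $C$ independent of the $C_j$,
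\begin{gather*}
\|\widehat\psi\|\le C\rho,\qquad
\|\widehat\varphi\|+|\widehat\omega|\le C\big(C_1\rho+C_2^2\rho^2+e^{-c_0/\delta}\big),\\
|\widehat\alpha-\theta|\le C(1+C_1+C_2)\rho .
\end{gather*}
Choose $C_1,C_2,C_3$ in this order, and then $\rho_0$. The map sends the set into itself, and it is continuous and compact. The Schauder theorem gives a fixed point. There $\overline g=0$, so $(U,V)$ solves \eqref{cell}.
\end{proof}

\section{Linear stability}\label{s:stab}

\subsection{Linearised operator}

From now on, derivatives of $f$ and $g$ are evaluated at the stripe $(U,V)$ unless stated otherwise, and $\cL=\delta^2\partial_y^2+f_u$. The linearisation of \eqref{sys} has compact resolvent. We expand in Neumann eigenfunctions of $-\Delta$ on $\Sigma$, with eigenvalues $\mu\ge0$, and write the perturbation of $(u,v)$ as $(\varphi,\eta\chi)$. Then $\lambda$ is an eigenvalue if and only if, for some $\mu$, the system
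\begin{equation}\label{lin}
\begin{aligned}
(\cL-z)\varphi+\eta f_v\chi&=0, & z&=\tau\lambda+\delta^2\kappa,\qquad \kappa=\ell^2\mu,\\
-\chi''+\kappa\chi&=R, & R&=g_u\varphi+\eta(g_v-\lambda)\chi,
\end{aligned}
\end{equation}
has a nonzero solution $\Phi=(\varphi,\chi)$ on $(0,n)$ with $\Phi'(0)=\Phi'(n)=0$. We call this the \emph{Neumann problem}.

\begin{lemma}\label{L:bound}
If the Neumann problem has a nonzero solution and $\Re\lambda\ge0$, then $|\lambda|+|z|\le C$.
\end{lemma}

\begin{proof}
Let $\psi=\eta\chi$, and let $\|\cdot\|_2$ be the norm of $L^2(0,n)$. Integration by parts gives
\begin{align*}
\big|z\|\varphi\|_2^2+\delta^2\|\varphi'\|_2^2\big|&\le C\|\varphi\|_2(\|\varphi\|_2+\|\psi\|_2),\\
\big|(\lambda+\kappa/\eta)\|\psi\|_2^2+\eta^{-1}\|\psi'\|_2^2\big|&\le C\|\psi\|_2(\|\varphi\|_2+\|\psi\|_2).
\end{align*}
If $\|\varphi\|_2\ge\|\psi\|_2$, then $\tau|\lambda|\le|z|\le C$. Otherwise $|\lambda|\le C$ and $\kappa\le C\eta$.
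\end{proof}

To remove the dependence on $n$, we consider pairs $\Phi_i=(\varphi_i,\chi_i)$, $i=0,1$, of solutions of \eqref{lin} on $[0,1]$ that satisfy
\begin{equation}\label{pair}
\Phi_0'(0)=0,\qquad \Phi_1'(1)=0,\qquad \Phi_1(0)=c\,\Phi_0(0),\qquad \Phi_0(1)=c\,\Phi_1(1).
\end{equation}

\begin{lemma}\label{L:floq}
\emph{(i)} If the Neumann problem has a nonzero solution, then there is a nonzero pair satisfying \eqref{pair} for some $c\in[0,1]$. If $c=1$, it can be chosen with $\Phi_0=\Phi_1$.

\emph{(ii)} If there is a nonzero pair with $c=\cos(\pi j/n)\in(0,1)$ for an integer $j$, then the Neumann problem has a nonzero solution.
\end{lemma}

\begin{proof}
The coefficients of \eqref{lin} are even about every integer, and all solutions extend to $\R$.

(i) A solution of the Neumann problem is even and $2n$-periodic. Let $T$ be the shift by $2$. On the finite-dimensional space of $2n$-periodic solutions we have $T^n=I$, and $T+T^{-1}$ preserves the even solutions. Hence there is an even solution $\Phi_0\ne0$ with $(T+T^{-1})\Phi_0=(4c^2-2)\Phi_0$ for some $c\in[0,1]$. In particular, $\Phi_0(2)=(2c^2-1)\Phi_0(0)$. If $c>0$, then
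\[
\Phi_1(y)=\frac{\Phi_0(y)+\Phi_0(2-y)}{2c}
\]
satisfies \eqref{pair}. If $c=1$, then $T\Phi_0=\Phi_0$, and so $\Phi_1=\Phi_0$. If $c=0$, then $T\Phi_0=-\Phi_0$, hence $\Phi_0(1)=0$, and we take $\Phi_1=0$.

(ii) The function $\Phi_i$ is even about $i$. By \eqref{pair} and uniqueness for the initial value problems at $1$ and at $0$,
\[
\Phi_0(y)+\Phi_0(y-2)=2c\,\Phi_1(y),\qquad \Phi_1(y)+\Phi_1(y+2)=2c\,\Phi_0(y).
\]
In particular $\Phi_0\neq0$. The sequences $X^\pm_k=\Phi_0'(k)\pm\Phi_1'(k+1)$ satisfy $X^\pm_0=0$ and $X^\pm_{k+1}+X^\pm_{k-1}=\pm2cX^\pm_k$. They are therefore multiples of $(\pm1)^k\sin(\pi jk/n)$, and $\Phi_0'(n)=0$.
\end{proof}

\subsection{Estimates in one cell}

Let $\nu$ be the largest Dirichlet eigenvalue of $\cL$ on $(0,1)$, and let $e>0$ be its eigenfunction, normalised by $\delta\max e=\max E$. Define
\[
p_i=\delta^2|e'(i)|,\qquad p=\max(p_0,p_1),\qquad P=\frac{p^2}{\delta\eta}.
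\]
The number $P$ compares the attraction of neighbouring layers with the restoring effect of the inhibitor.

\begin{lemma}\label{L:e}
We have $\nu\to0$, $\delta e(y)\le Ce^{-c_0|y-\alpha|/\delta}$, and $\delta e(\alpha+\delta\xi)\to E(\xi)$ locally uniformly. Moreover, $\delta\log p_i\to-r_i\theta_i$. In particular, $p/\delta\to0$, and for fixed $\beta\in(0,1)$
\begin{equation}\label{Plim}
P\to0\ \text{ if }\ \ell\ge(1+\beta)\ell_-,\qquad P\to\infty\ \text{ if }\ \ell\le(1-\beta)\ell_- .
\end{equation}
\end{lemma}

\begin{proof}
Clearly $\nu\le\|f_u\|$. A cut-off of $Q_\alpha'$ in the Rayleigh quotient gives $\liminf\nu\ge0$. Hence $\delta^2e''\ge c_0^2e$ for $|y-\alpha|\ge\xi_0\delta$, if $\xi_0$ is large and fixed. The comparison principle gives the exponential bound. Every limit of $\delta e(\alpha+\delta\xi)$ is then a nonnegative eigenfunction of $\mathcal H$ with the same maximum as $E$. It equals $E$, and $\nu\to0$.

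Given a small $\iota>0$, enlarge $\xi_0$ so that $\nu-f_u$ lies between $(r_0-\iota)^2$ and $(r_0+\iota)^2$ on $[0,y_0]$, where $y_0=\alpha-\xi_0\delta$. On this interval $e$ lies between the two functions
\[
e(y_0)\,\frac{\sinh((r_0\pm\iota)y/\delta)}{\sinh((r_0\pm\iota)y_0/\delta)} .
\]
Thus $\delta\log p_0\to-r_0\theta_0$. The other end is treated in the same way. Consequently
\[
P=\frac{D}{\eps\ell}\exp\big(-2(m+o(1))\ell/\eps\big),
\]
where $\eps=\delta\sqrt{D\eta}\to0$. In the first case of \eqref{Plim} this gives $P\le\eps^{2\beta+o(1)}$, and in the second $P\ge\eps^{-2\beta+o(1)}$.
\end{proof}

By Lemma~\ref{L:e}, $\sigma_\delta:=\delta\int e^2\to\sigma$. If $\chi\to\chi_\infty$ uniformly, then
\begin{equation}\label{conc}
\int f_v\chi e\to-J\chi_\infty(\theta),\qquad \int g_u\chi e\to K\chi_\infty(\theta).
\end{equation}
We introduce the rescaled parameters
\begin{equation}\label{Z}
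\zeta=\frac{\sigma_\delta\nu}{\delta\eta},\qquad
Z=\frac{\sigma_\delta z}{\delta\eta}=Z_\lambda+\gamma\kappa,\qquad
Z_\lambda=\frac{\sigma_\delta\tau\lambda}{\delta\eta},\qquad
\gamma=\frac{\sigma_\delta\delta}{\eta}.
\end{equation}
By \eqref{par} and \eqref{edges},
\begin{equation}\label{gam}
\gamma=(1+o(1))\,B\,(\ell_+/\ell)^3 .
\end{equation}

For use in Section~\ref{s:inst}, we allow a multiplier $\omega$ in the first equation of \eqref{lin}:
\begin{equation}\label{linw}
(\cL-z)\varphi+\eta f_v\chi=\omega\,\delta e,\qquad -\chi''+\kappa\chi=R .
\end{equation}
We write $\varphi=se+\varphi^\perp$ with $\int\varphi^\perp e=0$, and call $s$ the \emph{amplitude}. Then
\begin{equation}\label{perp}
(\cL-z)\varphi^\perp=-\eta f_v\chi+\omega^\perp\delta e,\qquad \omega^\perp=\omega+s(z-\nu)/\delta .
\end{equation}
In the rest of this subsection $\lambda$ and $z$ are bounded, $\Re\lambda\ge0$ and $\kappa\ge0$.

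\begin{lemma}\label{L:one}
Every solution of \eqref{linw} on $[0,1]$ satisfies
\begin{gather}
\|\varphi^\perp\|+\delta\|(\varphi^\perp)'\|+|\omega^\perp|\le C\big(\eta\|\chi\|+|\varphi(0)|+|\varphi(1)|\big),\label{one1}\\
\frac{\sigma_\delta\omega}{\eta}=(\zeta-Z)s+\int f_v\chi e+\frac{p_0\varphi(0)+p_1\varphi(1)}{\eta}.\label{one2}
\end{gather}
If $\varphi'(i)=0$ at an endpoint $i$, then also
\begin{equation}\label{one3}
\sqrt{r_i^2+z}\;\varphi(i)=\frac{p_is}{\delta}+O(\eta\|\chi\|)+o\big(|\varphi(0)|+|\varphi(1)|\big).
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{L:est} to \eqref{perp} with $w=\widetilde w=\delta e$. The equation and interpolation then bound the derivative, which proves \eqref{one1}. To get \eqref{one2}, multiply the first equation of \eqref{linw} by $e$ and integrate.

For \eqref{one3} with $i=0$, let $W(\xi)=\varphi^\perp(\delta\xi)$. On $[0,\theta/(2\delta)]$, by \eqref{close}, \eqref{perp} and Lemma~\ref{L:e},
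\[
W''-(r_0^2+z)W=O(\eta\|\chi\|)+o\big(\|\varphi^\perp\|+|\omega^\perp|\big).
\]
Multiply by $\exp(-\xi\sqrt{r_0^2+z})$, noting that the root has real part at least $r_0$. Integrate, and use \eqref{one1} and $W'(0)=-sp_0/\delta$. The case $i=1$ is symmetric.
\end{proof}

Let $k=\sqrt\kappa$, and let $G_\kappa$ be the Dirichlet Green function of $-\partial_y^2+\kappa$ on $(0,1)$. Put
\[
h_0(y)=\frac{\sinh k(1-y)}{\sinh k},\qquad h_1(y)=\frac{\sinh ky}{\sinh k},
\]
with the usual limits at $k=0$. We have $0\le G_\kappa\le G_0$ and $h_0+h_1\le1$, and
\begin{equation}\label{rep}
\chi=\chi(0)h_0+\chi(1)h_1+\int G_\kappa(\cdot,y')R(y')\,dy' .
\end{equation}
Write $G=G_0(\cdot,\theta)$, so that $G(\theta)=\theta_0\theta_1$ and $JK\int G^2=B$. The resolvent identity shows that
\[
d_0(\kappa):=JK\big(G_0-G_\kappa\big)(\theta,\theta)=JK\kappa\int G\,G_\kappa(\cdot,\theta)
\]
satisfies
\begin{equation}\label{d0}
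d_0(\kappa)\le B\kappa,\qquad \lim_{\kappa\to0}d_0(\kappa)/\kappa=B .
\end{equation}

\begin{lemma}\label{L:adj}
We have $\zeta\to JK\theta_0\theta_1$. Moreover, the adjoint system
\begin{equation}\label{adj}
\cL\varphi^*+\eta g_u\chi^*=0,\qquad (\chi^*)''+f_v\varphi^*+\eta g_v\chi^*=0
\end{equation}
has a solution that vanishes at $0$ and $1$, has amplitude $1$, and satisfies
\begin{gather*}
\|\varphi^*-e\|=O(\eta),\qquad \delta^2(\varphi^*)'(0)=O(p+\delta\eta),\\
\|\chi^*+JG\|\to0,\qquad (\chi^*)'(0)\to-J\theta_1 .
\end{gather*}
\end{lemma}

\begin{proof}
The nonzero function $(U',V'/\eta)$ solves \eqref{lin} with $\lambda=\kappa=0$ and vanishes at both ends. By \eqref{one1} and \eqref{rep}, any such solution satisfies
\[
\|\varphi^\perp\|+\delta\|(\varphi^\perp)'\|\le C\eta\|\chi\|,\qquad \|\chi\|\le C(|s|+\eta\|\chi\|).
\]
So $s\ne0$, and we normalise $s=1$. Then $\chi\to KG$ uniformly, and \eqref{one2} gives $\zeta\to JKG(\theta)$.

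By the Fredholm alternative, the Dirichlet problem for \eqref{adj} also has a nonzero solution. This system is \eqref{lin} at $\lambda=\kappa=0$ with $f_v$ and $g_u$ interchanged, so the same estimates hold with $-J$ in place of $K$. The last limit follows from $(\chi^*)'(0)=\int(1-y)(f_v\varphi^*+\eta g_v\chi^*)\,dy$.
\end{proof}

Now take a pair of solutions of \eqref{linw} satisfying \eqref{pair}, with $c\in[0,1]$, multipliers $\omega_i$ and amplitudes $s_i$. Put
\[
a_i=\varphi_i(i),\qquad b_i=\chi_i(i),\qquad \|\chi\|=\max_i\|\chi_i\|,
\]
and collect the numbers $a_i,b_i,s_i$ into vectors $\ba,\bb,\bs$. Define
\[
\bA=\begin{pmatrix}1&c\\c&1\end{pmatrix},\quad
\bN=\frac{k}{\sinh k}\begin{pmatrix}\cosh k&-c\\-c&\cosh k\end{pmatrix},\quad
\bH=\begin{pmatrix}h_0(\theta)&0\\0&h_1(\theta)\end{pmatrix}.
\]
The eigenvalues of $\bN$ on the vectors $(1,1)$ and $(1,-1)$ are, respectively,
\begin{equation}\label{npm}
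\sn_-=k\tanh\frac k2+\frac{(1-c)k}{\sinh k}\ge0,\qquad \sn_+=\frac{k(\cosh k+c)}{\sinh k}\ge1 .
\end{equation}

From \eqref{one3} and \eqref{one1} we get
\begin{equation}\label{p1}
|\ba|+\|\varphi_i^\perp\|+|\omega_i^\perp|+\|R_i-s_ig_ue\|\le C\big(\eta\|\chi\|+p|\bs|/\delta\big).
\end{equation}
In particular, $|\bs|+\|\chi\|>0$ for every nonzero pair. Equation \eqref{one2} becomes
\begin{equation}\label{p2}
\frac{\sigma_\delta\omega_i}{\eta}=(\zeta-Z)s_i+\int f_v\chi_ie+\frac1\eta\bigg[\bA\begin{pmatrix}p_0a_0\\p_1a_1\end{pmatrix}\bigg]_i ,
\end{equation}
and by \eqref{p1} its last term is $O(P|\bs|+p\|\chi\|)$. By \eqref{rep}, the conditions $\chi_i'(i)=0$ read
\begin{equation}\label{p3}
\bN\bb=\Big(\int h_0R_0,\ \int h_1R_1\Big)^{T}.
\end{equation}
Finally, suppose that $\kappa$ and $|\bs|+\|\chi\|$ are bounded. Then \eqref{rep} and \eqref{p1} show that $\chi_i$ converges uniformly along a subsequence. By \eqref{conc} and Lemma~\ref{L:adj},
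\begin{equation}\label{p4}
\begin{gathered}
\bN\bb=K\bH\bs+o(1),\\
(\zeta-Z)s_i+\int f_v\chi_ie=-\big(Z-d_0(\kappa)\big)s_i-J[\bA\bH\bb]_i+o(1).
\end{gathered}
\end{equation}

\subsection{Conditions for stability}

\begin{prop}\label{P:stab}
Let $(\delta,\eta)\to(0,0)$, $P\to0$, and $\gamma\ge(1+\beta)B$ for a fixed $\beta>0$. Far enough along the sequence, the Neumann problem has no nonzero solution with $\Re\lambda\ge0$ and $\kappa\ge0$, for any $n$.
\end{prop}

\begin{proof}
Suppose the contrary. By Lemmas \ref{L:bound} and \ref{L:floq}, $\lambda$ and $z$ are bounded, and there are nonzero pairs with $\omega_0=\omega_1=0$ and $c\in[0,1]$, such that $\Phi_0=\Phi_1$ whenever $c=1$.

\smallskip\noindent
\emph{Step 1: $Z$ is bounded.} Assume that $|Z|\to\infty$. By \eqref{p2}, $|\bs|\le C\|\chi\|/|Z|$, so we may normalise $\|\chi\|=1$. Then $\bs\to0$, and $R_i\to0$ in $L^1$ by \eqref{p1}. Hence $\max_i|b_i|\to1$ by \eqref{rep}, and $\bN\bb\to0$ by \eqref{p3}. In view of \eqref{npm}, $b_0$ and $b_1$ have a common limit $b$ with $|b|=1$, and $\sn_-\to0$. Thus $k\to0$, $c\to1$, and $\chi_i\to b$ uniformly. Now \eqref{p2} gives $Zs_i\to-Jb$.

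Put $\Lambda=\eta+1/|Z|$, and let $\eta/\Lambda\to\widehat\eta$ and $1/(Z\Lambda)\to\widehat Z$. Then
\begin{equation}\label{hat}
\widehat\eta\ge0,\qquad \Re\widehat Z\ge0,\qquad \widehat\eta+|\widehat Z|=1 .
\end{equation}
By \eqref{p1}, the quotients $\varphi_i^\perp/\Lambda$ and $\omega_i^\perp/\Lambda$ are bounded. Fix $y\in(0,1)\setminus\{\theta\}$, and let $j=0$ if $y<\theta$ and $j=1$ if $y>\theta$. Rescale \eqref{perp} at $y$. The limit equation on $\R$ has constant coefficients and exactly one bounded solution, which is constant. Therefore
\[
\frac{\varphi_i^\perp(y)}{\Lambda}\to\frac{\widehat\eta\,b\,f_v(u_j,\bv)}{r_j^2+z_\infty},\qquad
\frac{(R_i-s_ig_ue)(y)}{\Lambda}\to-\widehat\eta\,b\,(\lambda_\infty+\Gamma_j),
\]
where
\[
\Gamma_j=-g_v(u_j,\bv)-\frac{(f_vg_u)(u_j,\bv)}{r_j^2+z_\infty}.
\]
Assumption~\ref{A2} gives $\Re\Gamma_j>0$. Indeed, if $f_vg_u<0$, this follows from $g_v\le0$. If $f_vg_u\ge0$, then $\Re\Gamma_j\ge(f_ug_v-f_vg_u)/r_j^2$.

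Add the two rows of \eqref{p3}; the left-hand side is $\sn_-(b_0+b_1)$. Divide by $\Lambda$, and use dominated convergence together with $h_0\to1-y$ and $h_1\to y$. We find that $\sn_-/\Lambda$ has a finite limit $\widehat\sn\ge0$, and that
\[
2\widehat\sn+JK\widehat Z+\widehat\eta\,(\lambda_\infty+\theta_0\Gamma_0+\theta_1\Gamma_1)=0 .
\]
The real part gives $\widehat\sn=\widehat\eta=0$. Then $\widehat Z=0$, which contradicts \eqref{hat}.

\smallskip\noindent
\emph{Step 2: only the translation mode survives in the limit.} Since $\Re Z_\lambda\ge0$, both $Z_\lambda$ and $\gamma\kappa$ are bounded, and so is $\kappa$. Normalise $|\bs|+\|\chi\|=1$ and pass to the limit in \eqref{p2} and \eqref{p4}. Keeping the same letters for the limiting vectors and matrices, we obtain
\begin{equation}\label{lim}
\bN\bb=K\bH\bs,\qquad d\,\bs+J\bA\bH\bb=0,\qquad d=Z_\infty-d_0(\kappa_\infty).
\end{equation}
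By \eqref{d0} and the hypothesis on $\gamma$, we have $\Re d\ge\beta B\kappa_\infty\ge0$. Also $\bb\ne0$, since otherwise $\bs=0$ and $\chi_i\to0$ by \eqref{rep}. Eliminating $\bs$ gives
\[
d\;\overline\bb^{\,T}\bN\bb+JK\;\overline\bb^{\,T}\bH\bA\bH\bb=0 .
\]
Both Hermitian forms are nonnegative. Taking the real part, we get $\bA\bH\bb=0$. Hence $c\to1$ and $h_0(\theta)b_0+h_1(\theta)b_1=0$. Such a vector $\bb$ is not a multiple of $(1,1)$, so $\overline\bb^{\,T}\bN\bb>0$ and $d=0$. It follows that $\kappa_\infty=0$ and $Z_\infty=0$.

In this limit $\bH=\operatorname{diag}(\theta_1,\theta_0)$ and $b_0-b_1=b_0/\theta_0$. The first equation of \eqref{lim} yields $Ks_0=b_0/(\theta_0\theta_1)$ and $Ks_1=-b_0/\theta_0^2$. So the limits satisfy
\begin{equation}\label{S}
S:=s_0-s_1=\frac{b_0}{K\theta_0^2\theta_1}\ne0 .
\end{equation}
In particular $\Phi_0\ne\Phi_1$, and therefore $c<1$ far enough along the sequence.

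\smallskip\noindent
\emph{Step 3: an exact identity.} Return to the sequence and let $(\varphi,\chi)=\Phi_0-c\Phi_1$. This is a solution of \eqref{lin}. By \eqref{pair}, it vanishes at $y=1$ and equals $(1-c^2)(a_0,b_0)$ at $y=0$. Its amplitude tends to $S$. Moreover, $\|\varphi^\perp\|\to0$ by \eqref{p1}, and $\chi\to KSG$ uniformly by \eqref{rep}.

Multiply the two equations of \eqref{lin} by $\varphi^*/\eta$ and $-\chi^*$, add them, and integrate by parts. Using \eqref{adj}, we obtain
\begin{equation}\label{green}
\frac z\eta\int\varphi\varphi^*+(\kappa+\eta\lambda)\int\chi\chi^*
=(1-c^2)\Big(\frac{\delta^2(\varphi^*)'(0)}{\eta}\,a_0+(\chi^*)'(0)\,b_0\Big).
\end{equation}
Lemma~\ref{L:adj}, \eqref{p1} and \eqref{S} give
\begin{gather*}
\frac z\eta\int\varphi\varphi^*=Z\,(S+o(1)),\qquad \int\chi\chi^*\to-BS,\qquad (\chi^*)'(0)\,b_0\to-3BS,\\
\frac{|\delta^2(\varphi^*)'(0)\,a_0|}{\eta}\le\frac C\eta\,(p+\delta\eta)\Big(\eta+\frac p\delta\Big)\le C(P+p+\delta\eta)\to0 .
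\end{gather*}
Since $\eta\lambda=o(|Z_\lambda|)$, dividing \eqref{green} by $S$ yields
\[
Z_\lambda+(\gamma-B)\kappa+3B(1-c^2)=o\big(|Z_\lambda|+\gamma\kappa+1-c^2\big).
\]
Here $\Re Z_\lambda\ge0$ and $\gamma-B\ge\beta\gamma/(1+\beta)$. So the modulus of the left-hand side is at least a fixed positive multiple of $|Z_\lambda|+\gamma\kappa+1-c^2$. This sum must then vanish, which contradicts $c<1$.
\end{proof}

\section{Linear instability}\label{s:inst}

\begin{prop}\label{P:inst}
Fix $\Omega$ and $\beta>0$, and let $(\delta,\eta)\to(0,0)$. Suppose that
\[
\text{\emph{(a)} }\ P\to0\ \text{ and }\ \gamma\le\frac{B}{1+\beta},\qquad\text{or}\qquad\text{\emph{(b)} }\ P\to\infty .
\]
Then, far enough along the sequence, the linearisation has a positive eigenvalue.
\end{prop}

\begin{proof}
It suffices to find the eigenvalue along a subsequence of any given sequence. Note that $\ell\to0$ and $n\to\infty$.

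We first make a reduction. Let $\lambda\ge0$ and $\kappa$ be bounded, and let $\sn_-$ be bounded away from zero. For pairs of solutions of \eqref{linw} satisfying \eqref{pair}, relations \eqref{rep}, \eqref{p1} and \eqref{p3} give $\|\chi\|\le C(|\bs|+\eta\|\chi\|)$. Hence $\|\chi\|\le C|\bs|$. By \eqref{p1}, the pair and its multipliers vanish if $\bs=0$.

The general pair of solutions of \eqref{linw} depends linearly on ten constants, including $\omega_0$ and $\omega_1$. Prescribing $\bs$ and \eqref{pair} imposes ten linear conditions. So there is exactly one pair for each $\bs$, and
\[
\frac{\sigma_\delta}{\eta}\,(\omega_0,\omega_1)^T=\bM(\lambda)\,\bs
\]
defines a real matrix that is continuous in $\lambda$ and is given by \eqref{p2}. Suppose that $c=\cos(\pi j/n)\in(0,1)$, that $\kappa=\ell^2\mu$ for a Neumann eigenvalue $\mu$ of $\Sigma$, and that $\det\bM(\lambda)=0$. Then $\lambda$ is an eigenvalue by Lemma~\ref{L:floq}(ii). We show that the determinant changes sign on $\lambda>0$.

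\smallskip\noindent
\emph{Case (a).} By \eqref{d0}, we can fix $\kappa_\infty>0$ with $d_0(\kappa_\infty)>B\kappa_\infty/(1+\beta)$. By Weyl's law (see \cite{NSaf} for Lipschitz domains), the Neumann eigenvalues of $\Sigma$ tend to infinity and the ratio of consecutive ones tends to $1$. So we can choose $\mu$ with $\kappa=\ell^2\mu\to\kappa_\infty$. Take $c=\cos(\pi/n)\to1$.

For a small fixed $d\in\R$, define $\lambda$ by $Z=d_0(\kappa_\infty)+d$. Then $\lambda>0$ because $\gamma\kappa<Z$, and $\lambda=O(\delta\eta)$. By \eqref{p2} and \eqref{p4},
\[
\bM(\lambda)\to-\big(d\,\bI+JK\bA\bH\bN^{-1}\bH\big),
\]
where the matrices on the right are taken at $c=1$ and $\kappa=\kappa_\infty$. The matrix $JK\bA\bH\bN^{-1}\bH$ has rank one and a positive trace $d_1$. Thus $\det\bM(\lambda)\to d(d+d_1)$, which has opposite signs for small positive and small negative $d$.

\smallskip\noindent
\emph{Case (b).} Take $\kappa=0$ and $c=\cos(\pi j/n)\to1/2$, so that $\sn_-\to1/2$. For a fixed $d>0$, define $\lambda$ by $Z=Pd$. Then $\lambda=p^2d/(\sigma_\delta\tau)$ is positive and tends to zero. By \eqref{one3} and \eqref{p1},
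\[
\frac{p_ia_i}{\eta P}=\frac{p_i^2}{p^2}\,\frac{s_i}{r_i}+O\Big(\frac pP\Big)|\bs|+o(|\bs|).
\]
Let $w_i=\lim p_i^2/(p^2r_i)$. These numbers are nonnegative and not both zero. By \eqref{p2},
\[
P^{-1}\bM(\lambda)\to-d\,\bI+\begin{pmatrix}w_0&w_1/2\\w_0/2&w_1\end{pmatrix}.
\]
The last matrix has positive trace and discriminant $(w_0-w_1)^2+w_0w_1>0$. Its largest eigenvalue is therefore positive and simple. The limiting determinant changes sign when $d$ crosses this eigenvalue.

\smallskip
In both cases the intermediate value theorem gives $\lambda>0$ with $\det\bM(\lambda)=0$.
\end{proof}

\section{Stability and instability of stripes}\label{s:proofs}

On a bounded Lipschitz domain, the Neumann Laplacian generates a compact analytic $C_0$-semigroup on $C(\overline\Omega)$, see \cite{Nit}. The nonlinearities define a $C^2$-map on $C(\overline\Omega)^2$. So the principle of linearised stability \cite[Thms.~5.1.1 and 5.1.3]{Hen} applies to \eqref{sys}. A stationary solution is exponentially asymptotically stable if all eigenvalues have negative real parts, and it is unstable if one has a positive real part.

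\begin{proof}[Proof of Theorem \ref{T2}]
Under \eqref{band} we have $\delta\le m/|\log\eps|$ and $\eta\le\ell_+^2/D$. Hence stripes exist for small $\eps$ by Theorem~\ref{T1}. If the stability assertion failed, there would be a sequence $\eps\to0$ of stripes, possibly in different cylinders, that satisfy \eqref{band} and have an eigenvalue with $\Re\lambda\ge0$. Along this sequence $P\to0$ by \eqref{Plim}. By \eqref{gam}, $\gamma\ge(1+\beta)B$ eventually, because $(1-\beta)^{-3}>1+\beta$. This contradicts Proposition~\ref{P:stab}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Otherwise there is a sequence of stripes with $\delta+\eta\to0$ and with no positive eigenvalue, along which one of the two inequalities holds. If $\ell\ge(1+\beta)\ell_+$, then \eqref{Plim} and \eqref{gam} put us in case (a) of Proposition~\ref{P:inst}. If $\ell\le(1-\beta)\ell_-$, then \eqref{Plim} puts us in case (b). Both cases give a contradiction.
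\end{proof}

\section{Examples}\label{s:exa}

\subsection{Gierer--Meinhardt system with saturation}

Let
\[
f(u,v)=-u+\frac{u^2}{v(1+au^2)},\qquad g(u,v)=u^2-v,\qquad 0<a\le4 .
\]
Only the values near $[u_1,u_0]\times\{\bv\}$ matter, so the singularity at $v=0$ plays no role. The quotient $f_v/g_u$ is not constant, and the variational results quoted in the introduction do not apply.

For $0<v<1/(2\sqrt a)$, the function $f(\cdot,v)$ has two stable zeros. They are $u_1=0$ and the larger root $u_0>a^{-1/2}$ of $v(1+au^2)=u$. The integral $\int_0^{u_0}f(s,v)\,ds$ is positive for small $v$ and negative near $v=1/(2\sqrt a)$. It vanishes at some $\bv$, and Assumption~\ref{A1} holds.

Next, $J>0$ and $g(0,\bv)<0$. We also have $g(u_0,\bv)>0$, because
\[
u_0^2/\bv=u_0(1+au_0^2)>2a^{-1/2}\ge1 .
\]
Finally, $g_v=-1$ and $f_vg_u\le0$ at both points $(u_i,\bv)$, so Assumption~\ref{A2} holds. Thus, for all $\tau,D>0$ and all small $\eps$, this system has stable stripes in every cylinder, and their half-periods are described by Theorems \ref{T2} and \ref{T3}.

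\subsection{Cubic activator}

Let $f(u,v)=u-u^3-v$, and let $g$ be any $C^2$-function such that $g(-1,0)<0<g(1,0)$, with $g_u>0$ and $g_v\le0$ at $(\pm1,0)$. Then $\bv=0$, $\sigma=2\sqrt2/3$, $J=2$ and $r_0=r_1=\sqrt2$. Writing $g_\pm=|g(\pm1,0)|$, we obtain
\[
\ell_-=\frac{g_++g_-}{\sqrt2\,\min(g_+,g_-)}\;\eps|\log\eps|,\qquad
\ell_+=(g_++g_-)\Big(\frac{\sqrt2\,D\eps}{g_+^2g_-^2}\Big)^{1/3}.
\]
The stable band therefore depends on $g$ only through the two numbers $g_\pm$. When $g$ is affine, the system is of FitzHugh--Nagumo type, and $\ell_+$ is the half-period that minimises the sharp interface lamellar energy. This agrees with the formal wriggling threshold in \cite{Mur}.

\begin{thebibliography}{99}

\bibitem{Fife} P.~C. Fife, \emph{Boundary and interior transition layer phenomena for pairs of second-order differential equations}, J. Math. Anal. Appl. 54 (1976), 497--521.

\bibitem{HMP} A. Hagberg, E. Meron, T. Passot, \emph{Phase dynamics of nearly stationary patterns in activator-inhibitor systems}, Phys. Rev. E 61 (2000), 6471--6476.

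\bibitem{Hen} D. Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.

\bibitem{KO} B.~S. Kerner, V.~V. Osipov, \emph{Autosolitons}, Kluwer, 1994.

\bibitem{MW} W. Magnus, S. Winkler, \emph{Hill's Equation}, Interscience, 1966.

\bibitem{MTH} M. Mimura, M. Tabata, Y. Hosono, \emph{Multiple solutions of two-point boundary value problems of Neumann type with a small parameter}, SIAM J. Math. Anal. 11 (1980), 613--631.

\bibitem{MS} M. Morini, P. Sternberg, \emph{Cascade of minimizers for a nonlocal isoperimetric problem in thin domains}, SIAM J. Math. Anal. 46 (2014), 2033--2051.

\bibitem{Mur} C.~B. Muratov, \emph{Theory of domain patterns in systems with long-range interactions of Coulomb type}, Phys. Rev. E 66 (2002), 066108.

\bibitem{MO} C.~B. Muratov, V.~V. Osipov, \emph{General theory of instabilities for patterns with sharp interfaces in reaction-diffusion systems}, Phys. Rev. E 53 (1996), 3101--3116.

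\bibitem{NSaf} Yu. Netrusov, Yu. Safarov, \emph{Weyl asymptotic formula for the Laplacian on domains with rough boundaries}, Comm. Math. Phys. 253 (2005), 481--509.

\bibitem{Nis} Y. Nishiura, \emph{Coexistence of infinitely many stable solutions to reaction diffusion systems in the singular limit}, Dynamics Reported (N.S.) 3, Springer, 1994, 25--103.

\bibitem{NF} Y. Nishiura, H. Fujii, \emph{Stability of singularly perturbed solutions to systems of reaction-diffusion equations}, SIAM J. Math. Anal. 18 (1987), 1726--1770.

\bibitem{NS} Y. Nishiura, H. Suzuki, \emph{Nonexistence of higher dimensional stable Turing patterns in the singular limit}, SIAM J. Math. Anal. 29 (1998), 1087--1105.

\bibitem{Nit} R. Nittka, \emph{Regularity of solutions of linear second order elliptic and parabolic boundary value problems on Lipschitz domains}, J. Differential Equations 251 (2011), 860--880.

\bibitem{Osh} Y. Oshita, \emph{On stable nonconstant stationary solutions and mesoscopic patterns for FitzHugh--Nagumo equations in higher dimensions}, J. Differential Equations 188 (2003), 110--134.

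\bibitem{RW} X. Ren, J. Wei, \emph{On the spectra of three-dimensional lamellar solutions of the diblock copolymer problem}, SIAM J. Math. Anal. 35 (2003), 1--32.

\bibitem{TN} M. Taniguchi, Y. Nishiura, \emph{Instability of planar interfaces in reaction-diffusion systems}, SIAM J. Math. Anal. 25 (1994), 99--134.

\bibitem{Yan} E. Yanagida, \emph{Mini-maximizers for reaction-diffusion systems with skew-gradient structure}, J. Differential Equations 179 (2002), 311--335.

\end{thebibliography}

\end{document}
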